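\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2mm}{0mm}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{{\tt Hom}}
\newcommand{\Ext}{{\tt Ext}}
\newcommand{\pr}{{\tt pr}}
\newcommand{\proof}{{\it Proof.$\:\:\:\:$}}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par}

\title{Higher gerbes of finite order and fibre bundles with finite-dimensional fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{About the problem}

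\subsubsection{}

A gerbe with band $U(1)$ over a closed manifold $X$ is classified by a class $x\in H^3(X;\Z)$. It can be realized as the lifting gerbe of a principal bundle for the projective unitary group of a Hilbert space. This realization is the starting point of the theory of twisted cohomology of Bunke, Schick and Spitzweck \cite{bss}.

If $x$ has finite order, then a theorem of Serre \cite[Th\'eor\`eme 1.6]{groth} says that a principal bundle for some $PU(k)$ is enough. In particular $x$ vanishes on the total space of a bundle of closed manifolds over $X$. Because of this theorem, twists of finite order can be treated with finite-dimensional geometry: Azumaya algebras, twisted vector bundles and projective families of elliptic operators.

\subsubsection{}

Classes in $H^n(X;\Z)$ with $n\ge 4$ classify higher gerbes \cite{cmw}, \cite{stev}. More generally, one can regard a map from $X$ to a space with finitely many non-trivial homotopy groups as a non-abelian higher gerbe. We ask whether Serre's theorem extends to these objects. Whatever a higher projective bundle might be, it should be a fibre bundle with finite-dimensional fibre on whose total space the higher gerbe is trivial.

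\subsubsection{}

We show that for every $n\ge5$ there are classes of finite order which admit no such bundle. We also answer the question completely for non-abelian higher gerbes with finite homotopy groups: the theorem holds for ordinary gerbes and for nothing beyond them.

The obstruction is not visible in de Rham cohomology. It comes from comparing the divisibility of the $N$-th power of a cohomology class with the number $N!$.

\subsection{Statement of the main results}

\subsubsection{}

All spaces have the homotopy type of $CW$-complexes, a finite complex is a compact polyhedron, and a fibration is a Hurewicz fibration. A connected space has finite Lusternik--Schnirelmann category if it is the union of finitely many open subsets, each contractible in the whole space.

\begin{ddd}
A fibration $\pi:E\to X$ over a connected space has \emph{finite category} if some path component of its fibre has finite Lusternik--Schnirelmann category. It \emph{splits} a map $g:X\to Y$ to a connected space if $g\circ\pi$ is null-homotopic.
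\end{ddd}

Thus $\pi$ splits a cohomology class $x$ of positive degree if $\pi^*x=0$. A fibre bundle over a manifold has finite category if its fibre is a non-empty manifold or $CW$-complex of finite dimension. The fibre need not be compact, connected or of finite type, and the structure group is arbitrary. Finite category is preserved by pull-back.

\subsubsection{}

\begin{theorem}\label{main}
Let $n\ge 5$ and let $p$ be a prime. There exist a closed simply connected smooth manifold $M$ and a class $x\in H^n(M;\Z)$ of order $p$ such that $\pi^*x\neq 0$ for every fibration $\pi:E\to M$ of finite category. In fact, $\pi^*x$ is not divisible by $p$.
\end{theorem}

\subsubsection{}

One might hope that suitable $k$-invariants repair this failure. The next theorem shows that they do not.

\begin{theorem}\label{post}
Let $Y$ be a connected space such that $\pi_i(Y)$ is finitely generated for $i\ge 3$ and zero for large $i$. Assume that every map from a closed simply connected manifold to $Y$ is split by some fibration of finite category. Then $\pi_3(Y)=0$, the group $\pi_4(Y)$ is torsion-free, and $\pi_i(Y)=0$ for $i\ge 5$.
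\end{theorem}

\begin{kor}\label{fin}
Let $Y$ be a connected space whose homotopy groups are all finite and almost all trivial. The following are equivalent.
\begin{enumerate}
\item Every map from a closed connected manifold to $Y$ is split by a smooth bundle of non-empty closed manifolds.
\item Every map from a closed simply connected manifold to $Y$ is split by a fibration of finite category.
\item $\pi_i(Y)=0$ for all $i\ge 3$.
\end{enumerate}
\end{kor}

\subsubsection{}

Theorem \ref{main} is a consequence of the following property of fibrations.

\begin{theorem}\label{odd}
Let $\pi:E\to X$ be a fibration of finite category, $A$ a connected finite complex, $f:\Sigma A\to X$ a map, and $k\ge 1$.
\begin{enumerate}
\item If $q\ge2$ and $\xi\in H^{2k+1}(X;\Z/q)$ satisfies $\pi^*\xi=0$, then $\xi$ vanishes on $f_*H_{2k+1}(\Sigma A;\Z)$.
\item If the integral homology groups of the fibre are finitely generated, then
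$$f_*H_{2k+1}(\Sigma A;\Z)\subseteq \pi_*H_{2k+1}(E;\Z)\ .$$
\end{enumerate}
\end{theorem}

So a compact fibre bundle over a suspension $\Sigma A$ is surjective on odd-dimensional integral homology, torsion included. The Hopf bundle $S^3\to S^2$ shows that there is no such statement in even dimensions.

\subsubsection{}\label{open}

Two things are not achieved here. We do not decide whether classes of finite order in $H^4(X;\Z)$ can always be split. They can if $\dim X\le 16$, since then every class of degree four is the characteristic class of a principal $E_8$-bundle. Furthermore, Theorem \ref{odd} gives only a necessary condition for splitting an individual class, and we make no claim of sufficiency.

\subsection{Finite-dimensional gerbes and incompressible maps}

\subsubsection{}

A class of positive degree vanishes on the disjoint union of the members of a good covering of $X$. So a surjective submersion which trivializes a given higher gerbe always exists, and the point of our problem is local triviality.

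For ordinary gerbes this problem goes back to Murray \cite{murray}. Using a result of \cite{glsw}, Murray and Stevenson \cite{ms} proved that a bundle gerbe on a finite-dimensional fibre bundle with connected fibre and simply connected base has finite order. Roberts \cite{roberts} obtained related results for lifting gerbes. Mathai and Melrose \cite{mm} call bundle gerbes on compact fibre bundles small and study their index theory. In degree three all difficulties concern classes of infinite order.

\subsubsection{}

The closest predecessor of our work is a theorem of Weingram \cite{wein}. A map is called incompressible if it does not factor, up to homotopy, through a finite complex. Weingram proved that every essential map $\Omega S^{2k+1}\to K(G,2k)$ with $G$ finitely generated is incompressible. For compact fibres this gives the case $A=S^{2k}$ of Theorem \ref{odd}, and therefore classes of odd degree with finite coefficients which cannot be split. The idea of playing torsion coefficients against the divided powers in the cohomology of a loop space is his.

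Calder and Williams \cite{cw} continued this study for the targets $K(\Z,2k)$ and $K(\Z/p^e,2k)$. They give bounds for the least dimension of a space which has a map to such a target with incompressible loop map. A map of this kind is not split by a compact bundle (see the proof of Lemma \ref{hol}). So the mere existence of classes of even degree which survive on all compact bundles should be credited to them.

A class of finite order in integral cohomology vanishes on every sphere, and so do its images under all cohomology operations. Theorem \ref{main} therefore needs cycles which are not spherical. Proposition \ref{key} treats arbitrary integral cycles, and it needs only a bound on the category. We give a direct proof which does not use \cite{wein} or \cite{cw}.

\subsubsection{}

Cl\'ement and Scherer \cite{cs} studied the $H$-spaces with finitely many non-trivial homotopy groups whose homology has bounded $2$-torsion. They use classes of even degree with non-zero Bockstein, and gaps in the degrees of the primitive classes. Our proof of Theorem \ref{post} follows this plan, and $K(\Z,3)=\Omega K(\Z,4)$ is the borderline case in their work too. We need gaps at all primes. We find them by counting, using the growth of Poincar\'e series in the manner of Serre \cite{serre}.

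\subsection{Outline of the proofs}

\subsubsection{}

If a fibration splits $g:\Sigma A\to Y$, then $\Omega g$ factors through its fibre. The maps $A^N\to\Omega Y$ obtained by multiplying $N$ loops then have category bounded independently of $N$. In Section \ref{se1} we show that such a bound forces certain integers $N!\,c^N$ to be more divisible than they are. This proves Theorem \ref{odd}.

\subsubsection{}

In Subsection \ref{test} we use Steenrod operations to turn a class of finite order into a class to which Theorem \ref{odd} applies. Subsection \ref{prim} shows that the operations can be chosen to annihilate a given $k$-invariant. Theorem \ref{post} and Corollary \ref{fin} are proved in Subsection \ref{calc}.

\section{Divisibility and category}\label{se1}

\subsection{Powers of a locally divisible class}

\subsubsection{}

\begin{lem}\label{div}
Let $W$ be a finite complex with an open covering $U_0,\dots,U_r$. Let $d\ge1$, and let $x\in H^d(W;\Z)$ be a class whose reduction modulo $q$ vanishes on each $U_i$. Then $x^N$ is divisible by $q^{N-r}$ for all $N\ge r$.
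\end{lem}
\proof
We triangulate $W$ so finely that the closed star of each vertex $v$ lies in some $U_i$. We choose such an index $i$ and call it the colour of $v$. The full subcomplexes $W_i$ on the vertices of colour $i$ are pairwise disjoint, and $W_i\subseteq U_i$. We order the vertices so that the colour is non-decreasing.

Let $\zeta$ be a simplicial cocycle representing $x$. On $W'=\bigsqcup_i W_i$ the class $x$ is divisible by $q$, so that $\zeta_{|W'}=q\eta+\delta b$. We extend $b$ by zero to $W$ and replace $\zeta$ by $\zeta-\delta b$. Now $\zeta$ takes values in $q\Z$ on all simplices whose vertices have a single colour.

For an ordered simplex $[v_0,\dots,v_{Nd}]$ the Alexander--Whitney formula reads
$$\zeta^N[v_0,\dots,v_{Nd}]=\prod_{j=1}^N\zeta[v_{(j-1)d},\dots,v_{jd}]\ .$$
There are at most $r$ consecutive pairs $(v_l,v_{l+1})$ of different colours, and each pair lies in exactly one of the $N$ faces on the right. Hence at least $N-r$ factors are divisible by $q$. So $q^{r-N}\zeta^N$ is an integral cocycle.
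\hB

\subsubsection{}

For a cohomology class $u$ on a space $A$ we write
$$u_N:=\pr_1^*u+\dots+\pr_N^*u$$
for the corresponding class on $A^N$.

\begin{prop}\label{key}
Let $A$ be a finite complex and $k\ge1$. Assume that $u\in H^{2k}(A;\Z/q)$ does not vanish on $H_{2k}(A;\Z)$. Then for every $r$ there is an $N$ such that $A^N$ has no covering by $r+1$ open subsets on each of which $u_N$ vanishes.
\end{prop}
\proof
Every class in $H_{2k}(A;\Z)$ comes from the $2k$-skeleton, and coverings can be restricted. We may thus assume that $\dim A=2k$. Then $u$ is the reduction of a class $x\in H^{2k}(A;\Z)$, and $x^2=0$. We choose $a\in H_{2k}(A;\Z)$ such that $c:=\langle x,a\rangle$ is not divisible by $q$. The classes $\pr_i^*x$ commute and have square zero, so
$$\langle (x_N)^N,a\times\dots\times a\rangle=N!\,c^N\ .$$

Suppose that $N\ge r$ and that a covering as in the statement exists. By Lemma \ref{div} the number $q^{N-r}$ divides $N!\,c^N$. There is a prime $p$ with $v_p(c)\le v_p(q)-1$, where $v_p$ is the $p$-adic valuation. It follows that
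$$N-v_p(N!)\le r\,v_p(q)\ .$$
For $N=p^s-1$ Legendre's formula gives $v_p(N!)=N/(p-1)-s\le N-s$. Hence $s\le r\,v_p(q)$, which is false for large $s$.
\hB

\subsection{The holonomy of a fibration}

\subsubsection{}

Let $A$ be a connected finite complex with a base point. For a based map $a:A\to\Omega Y$ we define $a_N:A^N\to\Omega Y$ as the loop product of the maps $a\circ\pr_i$. If $Y$ is an Eilenberg--MacLane space, then this agrees with the notation $u_N$ above.

\begin{ddd}
We call $a$ \emph{bounded} if there is an $r$ such that for every $N$ the space $A^N$ is covered by $r+1$ open subsets on each of which $a_N$ is null-homotopic.
\end{ddd}

\begin{lem}\label{hol}
If the adjoint $g:\Sigma A\to Y$ of $a$ is split by a fibration of finite category, then $a$ is bounded.
\end{lem}
\proof
Let $\pi:E\to\Sigma A$ be the fibration and $F$ its fibre over the base point. We choose a point $e_0$ in a path component $F_0\subseteq F$ of finite category. We can lift the loops $\omega\in\Omega\Sigma A$, continuously in $\omega$, to paths $\tilde\omega$ starting at $e_0$. The holonomy $h(\omega):=\tilde\omega(1)$ maps the component of the constant loop to $F_0$.

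A null-homotopy of $g\circ\pi$ provides paths $\gamma_e$ from $g(\pi(e))$ to the base point of $Y$, depending continuously on $e\in E$. The loops
$$(g\circ\omega)_{|[0,s]}*\gamma_{\tilde\omega(s)}\ ,\qquad s\in[0,1]\ ,$$
form a homotopy from the constant map $\omega\mapsto\gamma_{e_0}$ to $\omega\mapsto(g\circ\omega)*\gamma_{h(\omega)}$. Therefore $\Omega g\simeq\psi\circ h$, where $\psi:F\to\Omega Y$ is given by $\psi(e):=\gamma_{e_0}*\gamma_e^{-1}$.

Let $\eta:A\to\Omega\Sigma A$ be the unit. Then $a_N=\Omega g\circ\eta_N\simeq\psi\circ h\circ\eta_N$. Since $A^N$ is connected, $h\circ\eta_N$ takes values in $F_0$. We fix a finite covering of $F_0$ by open subsets which are contractible in $F_0$ and take its preimage.
\hB

\subsubsection{}

We prove the first part of Theorem \ref{odd}. Write $f^*\xi$ as the suspension of a class $u\in H^{2k}(A;\Z/q)$. The fibration $f^*E\to\Sigma A$ splits $f^*\xi$. By Lemma \ref{hol} the map $A\to\Omega K(\Z/q,2k+1)$ representing $u$ is bounded. By Proposition \ref{key} the class $u$ vanishes on $H_{2k}(A;\Z)$, and this is the assertion.

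\subsubsection{}

For the second part we can assume that $X=\Sigma A$ and that $f$ is the identity. The homology groups of $E$ are then finitely generated. Suppose that $z\in H_{2k+1}(X;\Z)$ is not in the image of $\pi_*$. The cokernel of $\pi_*$ is finitely generated, so for some $q$ there is a homomorphism $H_{2k+1}(X;\Z)\to\Z/q$ which vanishes on the image of $\pi_*$ but not on $z$. We lift it to a class $\xi\in H^{2k+1}(X;\Z/q)$. By the universal coefficient theorem
$$\pi^*\xi\in\Ext(H_{2k}(E;\Z),\Z/q)\ .$$

Let $e$ be the exponent of the torsion subgroup of $H_{2k}(E;\Z)$. The injection $\Z/q\to\Z/qe$ has image $e\cdot\Z/qe$ and hence induces the zero map on $\Ext(H_{2k}(E;\Z),-)$. The image $\xi'\in H^{2k+1}(X;\Z/qe)$ of $\xi$ thus satisfies $\pi^*\xi'=0$ and $\langle\xi',z\rangle\ne0$. This contradicts the first part.
\hB

\section{Higher gerbes which cannot be split}\label{se2}

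\subsection{Test classes}\label{test}

\subsubsection{}

We fix a prime $p$ and recall some facts about the Steenrod algebra from \cite{milnor}. The Milnor operations $Q_i$, $i\ge0$, have degree $2p^i-1$. They are graded derivations, they anticommute, and $Q_0$ is the Bockstein $\beta$. For $i\ge1$ we have
$$Q_i=R_i\beta-\beta R_i\ ,$$
where $R_i$ is the Milnor basis element $P^{(0,\dots,0,1)}$ for odd $p$ and $Sq^{(0,\dots,0,2)}$ for $p=2$, with the non-zero entry in place $i$. The degree of $R_i$ is $2p^i-2$. If $s$ generates $H^1(B\Z/p;\Z/p)$ and $t:=\beta s$, then $Q_is=t^{p^i}$ and $Q_it=0$.

\subsubsection{}\label{ops}

Let $m\ge3$. For a set $I=\{i_1<\dots<i_{m-2}\}$ of positive integers we define
$$\theta_I:=Q_{i_{m-2}}\cdots Q_{i_2}R_{i_1}\ ,\qquad d(I):=2+2\sum_{i\in I}p^i\ .$$
The stable operation $\theta_I$ maps classes of degree $m+1$ to classes of the even degree $d(I)$.

\begin{lem}\label{tc}
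There exist a connected finite complex $A$ and a class $c\in H^m(A;\Z/p)$ such that $\theta_I\beta c$ does not vanish on $H_{d(I)}(A;\Z)$.
\end{lem}
\proof
We first consider $c:=s_1\cdots s_m$ on $(B\Z/p)^m$. Since $\beta R_i\beta=-Q_i\beta$ we have
$$\beta\,\theta_I\beta c=\pm Q_{i_{m-2}}\cdots Q_{i_1}Q_0(s_1\cdots s_m)\ .$$
The $m-1$ operations on the right have distinct indices. So the monomial
$$t_1\,t_2^{p^{i_1}}\cdots t_{m-1}^{p^{i_{m-2}}}\,s_m$$
occurs with coefficient $\pm1$. It remains non-zero on a product $A$ of $m$ lens spaces of large dimension. Thus $u:=\theta_I\beta c$ satisfies $\beta u\ne0$ on $A$.

If $u$ vanished on $H_{d(I)}(A;\Z)$, then it would belong to $\Ext(H_{d(I)-1}(A;\Z),\Z/p)$. This group is a quotient of $\Ext(H_{d(I)-1}(A;\Z),\Z)$. Hence $u$ would be the reduction of an integral class, and $\beta u$ would be zero.
\hB

\subsubsection{}\label{thick}

In order to pass to manifolds we embed a finite complex homotopy equivalent to $\Sigma A$ into a Euclidean space of large dimension. Let $M$ be the boundary of a smooth regular neighbourhood. By general position the projection $\rho:M\to\Sigma A$ is as highly connected as we wish. So $M$ is closed and simply connected, and there is a map $f:\Sigma A\to M$ such that $\rho\circ f$ is homotopic to the identity.

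\subsubsection{}

We now prove Theorem \ref{main}. We put $m:=n-2\ge3$, choose any set $I$ as in \ref{ops}, and take $A$ and $c$ from Lemma \ref{tc}. The integral Bockstein $\tilde\beta c\in H^{n-1}(A;\Z)$ has order $p$ and reduces to $\beta c$. With $M$ as in \ref{thick} we set
$$x:=\rho^*\Sigma\tilde\beta c\in H^n(M;\Z)\ .$$
This class has order $p$. Let $\bar x$ be its reduction modulo $p$. The class $\xi:=\theta_I\bar x$ has odd degree $d(I)+1$, and $f^*\xi=\pm\Sigma\,\theta_I\beta c$ does not vanish on the integral homology of $\Sigma A$. By Theorem \ref{odd} we have $\pi^*\xi\neq0$, and hence $\pi^*\bar x\ne0$, for every fibration $\pi$ of finite category over $M$.
\hB

\subsubsection{}

Here is a small example. On $\R P^2\wedge\R P^4$ the class $c=s_1s_2$ satisfies $Sq^2Sq^1c=s_1s_2^4$, and $Sq^1(s_1s_2^4)=s_1^2s_2^4\ne0$. By the same argument, no fibration of finite category splits the class $\Sigma^2\tilde\beta c$. It has degree five and order two, and it lives on a complex of dimension eight.

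\subsection{Primitive classes of Postnikov systems}\label{prim}

\subsubsection{}

In this subsection cohomology has coefficients in $\F_p$ unless indicated otherwise, and $P_Z(t)$ denotes the Poincar\'e series of $H^*(Z)$. Our aim is the following statement.

\begin{prop}\label{gap}
Let $m\ge3$. Let $Z$ be a simply connected loop space whose homotopy groups are finitely generated and vanish above degree $m-2$. Then there is a set $I$ of $m-2$ positive integers such that $H^{d(I)}(Z)$ contains no non-zero primitive class.
\end{prop}

\subsubsection{}\label{mono}

Let $V$ be a positively graded $\F_p$-vector space of finite type with an ordered homogeneous basis. A monomial in the basis is \emph{reduced} if all its exponents are less than $p$, and those of the elements of odd degree are at most $1$. Let $S_V(t)$ be the generating series of the reduced monomials. For a graded subspace $V_0$ we have $S_V=S_{V_0}S_{V/V_0}$.

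If $V$ consists of primitive elements of a connected graded commutative Hopf algebra, then the reduced monomials are linearly independent in this algebra (compare \cite{mimo}). Indeed, let $l$ be the maximal length of a monomial in a relation. The reduced coproduct with $l$ factors annihilates the shorter monomials. It sends a monomial of length $l$ to the signed sum of its rearrangements, multiplied by a product of factorials which is prime to $p$. These sums are linearly independent.

\subsubsection{}

Let $j\ge1$. We say that $V$ has \emph{growth $j$} if $\dim V^{\le D}=O((\log D)^j)$ for $D\to\infty$.

\begin{lem}\label{gr}
The space $V$ has growth $j$ if and only if $S_V$ converges on $(0,1)$ and $\log S_V(1-1/D)=O((\log D)^j)$.
\end{lem}
\proof
Let $D\ge2$ and $t=1-1/D$, so that $t^D\ge1/4$. Then
$$\log(5/4)\,\dim V^{\le D}\ \le\ \log S_V(t)\ \le\ p\sum_{l}\dim V^l\,t^l\ =\ \frac pD\sum_l\dim V^{\le l}\,t^l\ .$$
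The assertion follows since $D^{-1}\sum_{l\ge 1}(\log (l+1))^je^{-l/D}=O((\log D)^j)$.
\hB

\subsubsection{}\label{em}

Let $K=K(G,j)$, where $G$ is finitely generated and $j\ge2$, and let $\iota\in H^j(K;G)$ be the fundamental class. Let $V_K\subset H^*(K)$ be the space of primitive classes. We use the following consequences of the calculations of Cartan \cite{cartan} and Serre \cite{serre}.

The space $V_K$ consists of the classes $\theta\iota$, where $\theta$ is a stable operation from cohomology with coefficients in $G$ to cohomology with coefficients in $\F_p$. We have $P_K=S_{V_K}$, and $V_K$ is additive in $G$. For $G=\Z/p^e$ the degrees of a basis of $V_K$ are as follows.
\begin{enumerate}
\item If $p=2$, then there is one basis element for each way of writing the degree as an unordered sum of $j$ powers of $2$.
\item If $p$ is odd, then there is one basis element for each choice of $\epsilon_0,\epsilon_1,\ldots\in\{0,1\}$ and $r_1,r_2,\ldots\ge0$ with $w:=\sum\epsilon_i+2\sum r_i\le j$. Its degree is $j-w+2\sum\epsilon_ip^i+2\sum r_ip^i$.
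\end{enumerate}
For $G=\Z$ a part of this list occurs, and for finite $G$ of order prime to $p$ we have $V_K=0$.

In all cases $V_K$ has growth $j$, and every even degree in which $V_K$ is non-zero is twice a sum of at most $j$ powers of $p$.

\subsubsection{}

\begin{lem}\label{count}
Let $j\ge1$, and let $Z$ be a simply connected loop space whose homotopy groups are finitely generated and vanish above degree $j$.
\begin{enumerate}
\item We have $\log P_Z(1-1/D)=O((\log D)^j)$, and the space of primitive classes of $H^*(Z)$ has growth $j$.
\item If $j\ge2$, then the space $W$ of primitive classes which restrict to zero on the top Postnikov fibre $K=K(\pi_j(Z),j)$ has growth $j-1$.
\end{enumerate}
\end{lem}
\proof
By the Serre spectral sequence $P_Z$ is bounded coefficientwise by the product of the series $P_{K(\pi_i(Z),i)}$, $2\le i\le j$. The estimate for $P_Z$ now follows from \ref{em} and Lemma \ref{gr}. For the space $V$ of primitive classes we have $S_V\le P_Z$ by \ref{mono}, so $V$ has growth $j$.

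For the second part we consider the fibration $K\to Z\to Z'$ over the preceding Postnikov stage. Its $k$-invariant $k\in H^{j+1}(Z';\pi_j(Z))$ is represented by a loop map, so $\theta k$ is primitive for every stable operation $\theta$. We put
$$V_0:=\{\theta\iota\mid\theta k=0\}\subseteq V_K\ .$$
The rule $\theta k\mapsto\theta\iota$ exhibits $V_K/V_0$, up to a shift by one, as a quotient of a space of primitive classes of $Z'$. By the first part $V_K/V_0$ has growth $j-1$.

The classes in $V_0$ transgress to zero and therefore extend to $Z$. We choose a basis of $V_0$ and extensions of its elements. For a reduced monomial $v$ in this basis let $\tilde v\in H^*(Z)$ be the same monomial in the extensions. We claim that the products $w\tilde v$, where $w$ runs over the reduced monomials in a basis of $W$, are linearly independent.

Let $\mu:Z\times K\to Z$ be given by the loop multiplication. Then $\mu^*w=w\otimes1$, while $\mu^*\tilde v$ is the sum of $1\otimes v$ and terms of smaller degree in the second factor. We apply $\mu^*$ to a non-trivial relation among the $w\tilde v$ and keep the terms of highest degree in the second factor. The result is a non-trivial relation among the $w\otimes v$, which is impossible by \ref{mono}. This proves the claim.

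We obtain the coefficientwise inequalities
$$S_W\,S_{V_0}\ \le\ P_Z\ \le\ P_{Z'}\,P_K\ =\ P_{Z'}\,S_{V_0}\,S_{V_K/V_0}\ .$$
All these series converge on $(0,1)$. We evaluate at $t=1-1/D$ and cancel the positive number $S_{V_0}(t)$. This gives $\log S_W(1-1/D)=O((\log D)^{j-1})$, and Lemma \ref{gr} applies.
\hB

\subsubsection{}

We prove Proposition \ref{gap}. If $m=3$, then $Z$ is contractible. Otherwise let $j:=m-2\ge2$. The number $d(I)/2=1+\sum_{i\in I}p^i$ has digit sum $j+1$ in base $p$, so it is not a sum of at most $j$ powers of $p$. By \ref{em} every primitive class of degree $d(I)$ restricts to zero on $K$, that is, it belongs to $W$.

The subsets $I\subseteq\{1,\dots,L\}$ with $j$ elements give $\binom Lj$ different degrees $d(I)$, all at most $4p^L$. By Lemma \ref{count} the space $W$ is non-zero in only $O(L^{j-1})$ of these degrees. For large $L$ one of them is left over.
\hB

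\subsection{Calculation for non-abelian higher gerbes}\label{calc}

\subsubsection{}\label{allb}

Let $Y$ satisfy the assumptions of Theorem \ref{post}. Let $Y_1$ be its $2$-connected cover and $H:=\Omega Y_1$. We claim that every based map $a:A\to H$ from a connected finite complex is bounded.

By \ref{thick} every map $\Sigma A\to Y$ factors up to homotopy through a closed simply connected manifold. It is therefore split by a fibration of finite category. By Lemma \ref{hol} the composition of $a$ with $H\to\Omega Y$ is bounded. The homotopy fibre of $H\to\Omega Y$ is homotopy equivalent to the discrete set $\pi_2(Y)$, and $H$ is connected. So a map to $H$ which becomes null-homotopic in $\Omega Y$ is itself null-homotopic. This proves the claim.

\subsubsection{}

Suppose that $\pi_3(Y)\cong\pi_2(H)$ is not zero. This group is finitely generated and $H$ is simply connected. Hence there are a map $a:S^2\to H$ and a class $v\in H^2(H;\Z/q)$ such that $u:=a^*v\ne0$. We have $a_N^*v=u_N$ on $(S^2)^N$. Since $a$ is bounded, this contradicts Proposition \ref{key}. Therefore $\pi_3(Y)=0$, and $Y_1$ is $3$-connected.

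\subsubsection{}

If $Y_1$ is contractible, then we are done. Otherwise let $n\ge4$ be maximal with $G:=\pi_n(Y)\ne0$, and let $Y'$ be the $(n-1)$-st Postnikov stage of $Y_1$. We have a fibre sequence of loop maps
$$Z:=\Omega^2Y'\stackrel{\kappa}{\longrightarrow}K(G,n-1)\stackrel{i}{\longrightarrow}H\ .$$
The space $Z$ is simply connected, its homotopy groups vanish above degree $n-3$, and the class $\kappa\in H^{n-1}(Z;G)$ is primitive.

\begin{lem}\label{star}
Let $\Theta:H^{n-1}(-;G)\to H^{2k}(-;\Z/p)$ be a stable operation with $\Theta\kappa=0$. Then for every connected finite complex $A$ and every $b\in H^{n-1}(A;G)$ the class $\Theta b$ vanishes on $H_{2k}(A;\Z)$.
\end{lem}
\proof
The map $a:=i\circ b$ is bounded by \ref{allb}, and $a_N\simeq i\circ b_N$. On an open subset of $A^N$ where $a_N$ is null-homotopic, $b_N$ factors through $\kappa$. Hence $(\Theta b)_N=\Theta(b_N)$ vanishes there. We now apply Proposition \ref{key}.
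\hB

\subsubsection{}

Suppose that $G$ has a direct summand $\Z/p^e$ with $e\ge1$. Put $m:=n-1\ge3$. Let $B$ be the stable operation which projects the coefficients from $G$ to this summand and then applies the Bockstein of
$$0\to\Z/p\to\Z/p^{e+1}\to\Z/p^e\to0\ .$$
If $\phi:\Z/p\to\Z/p^e\subseteq G$ is the standard inclusion, then $B\circ\phi_*=\beta$.

We choose $I$ for $Z$ as in Proposition \ref{gap} and set $\Theta:=\theta_IB$. The class $\Theta\kappa$ is primitive of degree $d(I)$ and hence zero. On the other hand, for $A$ and $c$ as in Lemma \ref{tc} the class $\Theta(\phi_*c)=\theta_I\beta c$ does not vanish on integral homology. This contradicts Lemma \ref{star}. So $G$ is free.

\subsubsection{}

Suppose next that $n\ge5$, and put $m:=n-2\ge3$. The algebra $H^*(Z;\Q)$ is generated in degrees at most $n-3$. In a connected graded commutative Hopf algebra over $\Q$ a non-zero primitive element is indecomposable \cite{mimo}. Hence $\kappa$ has finite order.

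We choose a prime $p$ which does not divide this order, and a direct summand $\Z\subseteq G$. Let $\chi:G\to\Z\to\Z/p$ be the projection followed by reduction. Then $\chi_*\kappa=0$. For any $I$ as in \ref{ops} the operation $\Theta:=\theta_I\chi_*$ annihilates $\kappa$. We take $A$ and $c$ from Lemma \ref{tc} and regard $b:=\tilde\beta c$ as a class with coefficients in $G$. Then $\Theta b=\theta_I\beta c$, and we again contradict Lemma \ref{star}.

We conclude that $n=4$ and that $\pi_4(Y)$ is free. This proves Theorem \ref{post}.
\hB

\subsubsection{}

It remains to deduce Corollary \ref{fin}. The first condition implies the second, and the second implies the third by Theorem \ref{post}.

Assume the third condition and let $g:M\to Y$ be a map from a closed connected manifold. On a finite covering of $M$ the map $g$ lifts to the universal covering $K(\pi_2(Y),2)$ of $Y$. The lift is given by finitely many classes $c\in H^2(-;\Z/q)$, which we remove one after the other. The integral Bockstein of $c$ has finite order. By Serre's theorem it vanishes on the total space of a smooth principal $PU(k)$-bundle. There $c$ is the reduction of an integral class of degree two, which vanishes on the associated circle bundle.

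The composition of all these projections is a surjective submersion between closed manifolds, and so a fibre bundle by Ehresmann's theorem. It splits $g$.
\hB

\end{document}
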